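\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\large\textbf{Tightness in the continuous Breuer--Major theorem:\\ a proof by It\^o's formula}}\\[6pt]
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:}
Take a centered stationary Gaussian process $Y$ with unit variance and covariance $\rho$, and a function $f$ of Hermite rank $d$, with $|\rho|^d$ integrable. Campese, Nourdin and Nualart proved that $\sqrt\e\int_0^{\cdot/\e}f(Y(s))ds$ converges in law in $C(\R_+)$ to a multiple of Brownian motion when $f$ has a Gaussian moment of some order $p>2$. Their proof rests on Meyer's inequalities. We give a short proof in which the required moment bound comes from It\^o's formula and Doob's inequality. It uses no Malliavin calculus, hypercontractivity, diagram formula or interpolation. The bound has an explicit constant and does not require stationarity. With one more page, it also gives the recent extension to $p=2$ due to Milesis and Zheng.
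}

\section{Introduction and statement of the main results}

Fix a centered stationary Gaussian process $Y=(Y(t))_{t\ge0}$ with unit variance, and write $\rho(t-s)=\E[Y(t)Y(s)]$. Since we integrate along its paths, $Y$ is taken to be jointly measurable. Denote by $\gamma$ the law $N(0,1)$ and by $H_q$ the monic Hermite polynomials. A function $f\in L^2(\R,\gamma)$ has \emph{Hermite rank at least} $d\ge1$ if
\begin{equation}\label{hermite}
f=\sum_{q=d}^\infty c_qH_q,
\end{equation}
and it has rank $d$ if moreover $c_d\ne0$. We are interested in the processes
\[
Z_\e(t)=\sqrt\e\int_0^{t/\e}f(Y(s))\,ds,\qquad t\ge0,
\]
under the condition
\begin{equation}\label{K}
K:=\int_\R|\rho(s)|^d\,ds<\infty .
\end{equation}
The classical theorem of Breuer and Major \cite{BM}, in the continuous form found in \cite{BH02}, says that if (\ref{hermite}) and (\ref{K}) hold, then $Z_\e\to\sigma W$ as $\e\to0$ in the sense of finite-dimensional distributions. Here $W$ is a standard Brownian motion and
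\begin{equation}\label{sigma}
\sigma^2=\sum_{q=d}^\infty q!\,c_q^2\int_\R\rho(s)^q\,ds .
\end{equation}

Convergence in $C(\R_+)$, with the topology of locally uniform convergence, requires tightness as well. Chambers and Slud \cite{CS} and Ben Hariz \cite{BH02} obtained it under conditions on the coefficients $c_q$. The main theorem of Campese, Nourdin and Nualart \cite[Theorem 1.1]{CNN} replaces these conditions by a moment assumption.

\begin{theorem}\label{thm1}
Let $f$ have Hermite rank $d\ge1$, and assume (\ref{K}). If $f\in L^p(\R,\gamma)$ for some $p>2$, then $Z_\e$ converges in law to $\sigma W$ in $C(\R_+)$ as $\e\to0$.
\end{theorem}

The proof in \cite{CNN}, like that of the discrete version by Nourdin and Nualart \cite{NN}, writes $f(Y(u))$ as a $d$-fold divergence. It then calls twice on Meyer's inequalities, that is, on the $L^p$ theory of Gaussian Riesz transforms: once to bound the divergence, and once to bound the derivatives of its integrand.

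Our purpose is to prove Theorem \ref{thm1} with basic stochastic calculus. As in \cite{CNN}, we take the finite-dimensional convergence from the classical theorem. Tightness is immediate from the following inequality, which we prove in full.

\begin{proposition}\label{prop}
Let $(X(u))_{u\in I}$ be a measurable centered Gaussian process on a compact interval $I$, with unit variance and continuous covariance $R$. Let $p>2$, and let $f\in L^p(\R,\gamma)$ have Hermite rank at least $d\ge1$. Then
\begin{align}
\Big\|\int_If(X(u))\,du\Big\|_p^2
&\le p^{3d}\,\Big\|\int_{I^2}|R(u,v)|^d\,f(X(u))^2\,du\,dv\Big\|_{p/2}\label{square}\\
&\le p^{3d}\,\|f\|_p^2\int_{I^2}|R(u,v)|^d\,du\,dv.\label{moment}
\end{align}
\end{proposition}

The idea is to realize finitely many values of $X$ as $e_i\cdot B_1$, where $B$ is a Brownian motion and the $e_i$ are unit vectors. A centered function of $B_1$ has the same size in $L^p$ as its It\^o integrand. When the Hermite rank is at least $d$, we can pass to the integrand $d$ times in a row. After that, the term coming from $f(e_i\cdot B_1)$ is a scalar multiple of $e_i^{\otimes d}$, and the inner products of these tensors are the $d$th powers of the correlations. The comparison is two-sided, so the same $d$ steps lead back to $f$, and no derivative of $f$ ever has to be estimated.

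Stationarity plays no role here. In particular, (\ref{moment}) can also replace the use of Meyer's inequalities in the tightness proof for self-similar processes in \cite[Section 4]{CNN}. We do not revisit the covariance computations of that part of \cite{CNN}.

\medskip
It has recently been shown that the assumption $p>2$ can be dropped. Mansanarez, Poly and Zheng \cite{MPZ} did so for sequences satisfying a non-determinism condition, by a martingale decomposition along the sequence and hypercontractivity. Milesis and Zheng \cite{MZ} settled the general case, in discrete and continuous time. For $p>2$ they keep the argument based on Meyer's inequalities. For $p=2$ they combine truncation, a partition into weakly correlated subfamilies, diagram estimates and a maximal lemma for adjacent blocks. Ben Hariz \cite{BH26} gave another proof for sequences, starting from a Rosenthal-type maximal inequality of Ben Hariz and Bouzebda. As explained in \cite{MPZ,MZ}, the counterexample of \cite{CS} concerns more general functionals and does not conflict with these results. Inequality (\ref{square}) gives a short route to this endpoint too.

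\begin{theorem}[{\cite[Corollary 1.5]{MZ}}]\label{thm2}
Theorem \ref{thm1} remains true for $p=2$.
\end{theorem}

Several ingredients below are borrowed. The plan of producing $\rho^d$ from a $d$th tensor power is that of \cite{CNN,NN}, and goes back to Jaramillo and Nualart \cite{JN}. Lemma \ref{lem:bdg} is a special case of the Burkholder--Davis--Gundy inequalities in Hilbert space (see \cite{MR}); we include its classical short proof. The quantity $Q_d$ of Section \ref{sec3} is a martingale analogue of the higher-order Littlewood--Paley functions \cite{Stein}, and related estimates appear in \cite{CK,GT}. Martingales can also be used to prove Meyer's inequalities themselves \cite{Gundy}. Our contribution is to observe that $Q_d$ already solves the tightness problem, so that Riesz transforms are not needed at all. In Section \ref{sec4}, the truncation and the splitting of its square into low and high chaoses are as in \cite{MZ}, while the one-sided chaining is in the spirit of bracketing arguments such as \cite{Oss}.

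Section \ref{sec2} recalls some standard facts and proves the martingale lemma. Section \ref{sec3} proves Proposition \ref{prop} and Theorem \ref{thm1}. Section \ref{sec4}, which is not needed for Theorem \ref{thm1}, proves Theorem \ref{thm2}. We write $\|\cdot\|_p$ for the norms of both $L^p(\Omega)$ and $L^p(\R,\gamma)$, and $|\cdot|$ for Euclidean norms.

\section{Preliminaries}\label{sec2}

\subsection{Standard facts}\label{sec21}

If $f=\sum_qc_qH_q$ is a polynomial, then $\int f^{(k)}d\gamma=k!\,c_k$, because $H_q'=qH_{q-1}$. Thus $f$ has Hermite rank at least $d$ exactly when
\begin{equation}\label{rank}
\int_\R f^{(k)}\,d\gamma=0,\qquad k=0,\dots,d-1.
\end{equation}
Polynomials are dense in $L^p(\R,\gamma)$ for $2\le p<\infty$; see \cite[Chapter 1]{NP}. If polynomials converge in $L^p(\R,\gamma)$ to a function of rank at least $d$, then their coefficients $c_0,\dots,c_{d-1}$ tend to zero and can be deleted. So such a function is a limit in $L^p(\R,\gamma)$ of polynomials satisfying (\ref{rank}).

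The covariance $\rho$ is automatically continuous. Indeed,
\[
2-2\rho(h)=\E\int_0^1|Y(u+h)-Y(u)|^2du\longrightarrow0\qquad\text{as }h\downarrow0,
\]
by continuity of translations in $L^2$ and dominated convergence. Hence $Y$ is continuous in mean square.

\subsection{A martingale inequality}

For a continuous martingale $M$ with values in a Euclidean space, $\langle M\rangle$ denotes the sum of the quadratic variations of its coordinates.

\begin{lemma}\label{lem:bdg}
Let $(M_t)_{t\in[0,1]}$ be such a martingale, with $M_0=0$, and suppose that $\sup_t|M_t|$ and $\langle M\rangle_1$ have moments of all orders. Let $\mu$ be a finite measure on $[0,1]$ with no atom in $[0,1)$. Then, for $r>1$,
\[
\frac1r\,\Big\|\int\langle M\rangle_t\,\mu(dt)\Big\|_r
\le\Big\|\int|M_t|^2\,\mu(dt)\Big\|_r
\le6r^2\,\Big\|\int\langle M\rangle_t\,\mu(dt)\Big\|_r .
\]
\end{lemma}

\begin{proof}
Put $w(s)=\mu([s,1])$ and
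\[
A_s=\int_{[0,s)}|M_t|^2\mu(dt)+w(s)|M_s|^2,\qquad V_s=\int_0^sw(t)\,d\langle M\rangle_t .
\]
The two variables to be compared are $A_1$ and $V_1$. By It\^o's formula,
\[
dA=2w\,M\cdot dM+dV,\qquad d\langle A\rangle\le4w^2|M|^2\,d\langle M\rangle\le4A\,dV .
\]
In particular, $A$ is a nonnegative submartingale starting at $0$. By the moment assumption, all the integrals against $dM$ that arise below have mean zero.

Integration by parts gives $A_1V_1^{r-1}\ge\int_0^1V^{r-1}dA$. Therefore
\[
\frac1r\,\E[V_1^r]=\E\int_0^1V^{r-1}dV\le\E[A_1V_1^{r-1}]\le\|A_1\|_r\|V_1\|_r^{r-1},
\]
which is the first inequality. For the second, apply It\^o's formula to $(A+\eta)^r$ and let $\eta\downarrow0$:
\[
\E[A_1^r]\le r(2r-1)\,\E\int_0^1A^{r-1}dV\le2r^2\,\big\|\sup_sA_s\big\|_r^{r-1}\|V_1\|_r .
\]
Doob's inequality $\|\sup_sA_s\|_r\le\frac r{r-1}\|A_1\|_r$ and the bound $(\frac r{r-1})^{r-1}\le3$ finish the proof.
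\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

In this section $r=p/2>1$.

\subsection{A square function of order $d$}

Let $B$ be a standard Brownian motion in $\R^n$, with filtration $(\mathcal F_t)$. For a polynomial map $F:\R^n\to\R^m$, let $\nabla^kF=(\partial_{j_1}\cdots\partial_{j_k}F_l)_{j_1,\dots,j_k,l}$ be the array of its partial derivatives of order $k$. Define measures on $[0,1]$ by $\mu_0=\delta_1$ and $\mu_{k+1}(ds)=\mu_k([s,1])\,ds$, and set
\[
M^k_t=\E[\nabla^kF(B_1)\,|\,\mathcal F_t],\qquad Q_k(F)=\int|M^k_t|^2\,\mu_k(dt).
\]
Note that $Q_0(F)=|F(B_1)|^2$.

\begin{lemma}\label{lem:Q}
If $\E[\nabla^kF(B_1)]=0$ for $k=0,\dots,d-1$, then
\[
r^{-d}\,\|Q_d(F)\|_r\le\big\||F(B_1)|^2\big\|_r\le(6r^2)^d\,\|Q_d(F)\|_r .
\]
\end{lemma}

\begin{proof}
We have $M^k_t=\nabla^kU(t,B_t)$, where $U(t,x)=\E[F(x+B_1-B_t)]$ is a polynomial in $(t,x)$ solving $\partial_tU+\frac12\Delta U=0$. It\^o's formula gives $dM^k_t=M^{k+1}_tdB_t$, so that $\langle M^k\rangle_t=\int_0^t|M^{k+1}_s|^2ds$. By Fubini's theorem,
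\[
\int\langle M^k\rangle_t\,\mu_k(dt)=Q_{k+1}(F).
\]
For $k<d$ we have $M^k_0=0$, and Lemma \ref{lem:bdg} yields
\[
r^{-1}\|Q_{k+1}(F)\|_r\le\|Q_k(F)\|_r\le6r^2\|Q_{k+1}(F)\|_r .
\]
Combining these inequalities for $k=0,\dots,d-1$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

The bound (\ref{moment}) follows from (\ref{square}) by Minkowski's inequality. Both sides of (\ref{square}) are continuous in $f\in L^p(\R,\gamma)$. By Section \ref{sec21}, we may therefore assume that $f$ is a polynomial satisfying (\ref{rank}).

Cut $I$ into $n$ equal intervals with left endpoints $u_1,\dots,u_n$. Put $R_{ij}=R(u_i,u_j)$ and $\kappa_i=\sum_j|R_{ij}|^d$. Choose unit vectors $e_i\in\R^n$ with $e_i\cdot e_j=R_{ij}$, so that $(e_i\cdot B_1)_{i\le n}$ has the law of $(X(u_i))_{i\le n}$. We compare the two maps
\[
F(x)=\sum_{i=1}^nf(e_i\cdot x)\in\R,\qquad G(x)=\big(\sqrt{\kappa_i}\,f(e_i\cdot x)\big)_{i\le n}\in\R^n .
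\]
Since $\nabla^k[f(e_i\cdot x)]=f^{(k)}(e_i\cdot x)\,e_i^{\otimes k}$, both satisfy the hypothesis of Lemma \ref{lem:Q}, by (\ref{rank}). Let $m_i(t)=\E[f^{(d)}(e_i\cdot B_1)\,|\,\mathcal F_t]$. Using $e_i^{\otimes d}\cdot e_j^{\otimes d}=R_{ij}^d$ and $2|m_im_j|\le m_i^2+m_j^2$, we get
\[
Q_d(F)=\int\sum_{i,j}R_{ij}^d\,m_im_j\,d\mu_d\le\int\sum_i\kappa_i\,m_i^2\,d\mu_d=Q_d(G).
\]
Lemma \ref{lem:Q} now gives $\||F(B_1)|^2\|_r\le(6r^3)^d\||G(B_1)|^2\|_r$. As $6r^3\le p^3$, it follows that
\[
\Big\|\sum_if(X(u_i))\Big\|_p^2\le p^{3d}\,\Big\|\sum_{i,j}|R(u_i,u_j)|^d\,f(X(u_i))^2\Big\|_{p/2}.
\]
Multiply by $(|I|/n)^2$ and let $n\to\infty$. Because $R$ is continuous and $f$ is a polynomial, the map $u\mapsto f(X(u))$ is continuous from $I$ to $L^p(\Omega)$. So the two Riemann sums converge, in $L^p(\Omega)$ and $L^{p/2}(\Omega)$ respectively, and we obtain (\ref{square}).\qed

\subsection{Tightness}

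For $0\le s<t$, apply (\ref{moment}) to $Y$ on $I=[s/\e,t/\e]$. The double integral is at most $K(t-s)/\e$, so
\[
\E|Z_\e(t)-Z_\e(s)|^p\le\big(p^{3d}K\|f\|_p^2\big)^{p/2}\,(t-s)^{p/2}\qquad\text{for all }\e>0.
\]
Since $Z_\e(0)=0$ and $p/2>1$, Kolmogorov's criterion \cite[Theorem XIII.1.8]{RY} shows that the family $(Z_\e)$ is tight in $C(\R_+)$. Its finite-dimensional distributions converge to those of $\sigma W$ by the classical Breuer--Major theorem. This proves Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

In this section $C$ denotes constants depending only on $d$ and $K$. Write $S_T(g)=\int_0^Tg(Y(u))\,du$ and $x^\pm=\max(\pm x,0)$. Let $P$ be the orthogonal projection of $L^2(\R,\gamma)$ onto the span of $H_0,\dots,H_{d-1}$, and let $\Pi=\mathrm{Id}-P$. The relation $\E[H_q(Y(u))H_{q'}(Y(v))]=q!\,\rho(u-v)^q\,\mathbf 1_{\{q=q'\}}$ gives
\begin{equation}\label{var}
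\|S_T(\Pi g)\|_2\le\sqrt{KT}\,\|g\|_2 .
\end{equation}
We shall see that when $g\ge0$, the \emph{negative part} of $S_T(\Pi g)$ satisfies a bound of the same form in $L^4(\Omega)$. This is enough for chaining.

\subsection{A one-sided fourth moment bound}

\begin{lemma}\label{lem:low}
If $T\ge1$, $\|h\|_1\le1$ and $\|h\|_2\le\sqrt T$, then $\|S_T(Ph)\|_4\le CT$.
\end{lemma}

\begin{proof}
We have $Ph=\sum_{q<d}\frac1{q!}\big(\int hH_q\,d\gamma\big)H_q$. The term $q=0$ contributes at most $T$. For $1\le q<d$, H\"older's inequality gives
\[
\Big|\int hH_q\,d\gamma\Big|\le\|h\|_1^{1-1/d}\,\|h\|_2^{1/d}\,\|H_q\|_{2d}\le CT^{1/(2d)}.
\]
Since $H_q$ has rank at least $1$, the bound (\ref{moment}) and H\"older's inequality give
\[
\|S_T(H_q)\|_4^2\le CT\int_{-T}^T|\rho(s)|\,ds\le CT^{2-1/d}.
\]
So each term contributes at most $CT$.
\end{proof}

\begin{lemma}\label{lem:neg}
If $T\ge1$ and $g\in L^2(\R,\gamma)$ is nonnegative, then $\|S_T(\Pi g)^-\|_4\le C\sqrt T\,\|g\|_2$.
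\end{lemma}

\begin{proof}
Assume $\|g\|_2=1$, and write $g=a+b$ with $a=g\mathbf 1_{\{g\le\sqrt T\}}$. Both $h=a^2$ and $h=\sqrt T\,b$ satisfy the hypotheses of Lemma \ref{lem:low}. Since $b\ge0$, we have $\Pi g\ge\Pi a-Pb$, and hence
\[
\|S_T(\Pi g)^-\|_4\le\|S_T(\Pi a)\|_4+\|S_T(Pb)\|_4\le\|S_T(\Pi a)\|_4+C\sqrt T .
\]
Now apply (\ref{square}) with $p=4$ to $\Pi a$. As $(\Pi a)^2\le2a^2+2(Pa)^2$ and $a^2=\Pi(a^2)+P(a^2)$,
\[
\|S_T(\Pi a)\|_4^2\le C\big\|S_T\big((\Pi a)^2\big)\big\|_2
\le C\Big(\|S_T(\Pi(a^2))\|_2+\|S_T(P(a^2))\|_2+T\|Pa\|_4^2\Big).
\]
Each of the three terms is at most $CT$. For the first this follows from (\ref{var}), and for the second from Lemma \ref{lem:low}. For the third, $\|Pa\|_4\le C\|a\|_2\le C$, because the range of $P$ is a finite-dimensional space of polynomials.
\end{proof}

\subsection{A maximal inequality and conclusion}

We claim that every $\varphi\in L^2(\R,\gamma)$ of Hermite rank at least $d$ satisfies
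\begin{equation}\label{max}
\Big\|\sup_{t\le T}|S_t(\varphi)|\Big\|_2\le C\sqrt T\,\|\varphi\|_2,\qquad T\ge1.
\end{equation}
We may assume $T=2^m$. Since $\varphi=\Pi(\varphi^+)-\Pi(\varphi^-)$, it suffices to prove the bound $C\sqrt T\|g\|_2$ for $\Pi g$, where $g\ge0$.

For $0\le\ell\le m$, let $D_\ell$ be the maximum of $\big(\int_J\Pi g(Y(u))\,du\big)^-$ over the $2^{m-\ell}$ dyadic intervals $J\subset[0,T]$ of length $2^\ell$. Put $D=\sum_\ell D_\ell$. By stationarity and Lemma \ref{lem:neg},
\[
\|D\|_4\le C\sum_{\ell=0}^m2^{(m-\ell)/4}\,2^{\ell/2}\,\|g\|_2\le C\sqrt T\,\|g\|_2 .
\]
For an integer $0\le k\le T$, each of $[0,k]$ and $[k,T]$ splits into such dyadic intervals, with distinct lengths. Hence $-D\le S_k(\Pi g)\le S_T(\Pi g)+D$, and therefore
\[
\sup_{t\le T}|S_t(\Pi g)|\le D+|S_T(\Pi g)|+\max_{0\le k<T}\int_k^{k+1}|\Pi g(Y(u))|\,du .
\]
The square of the last term is at most $S_T((\Pi g)^2)$, whose mean is at most $T\|g\|_2^2$. Together with (\ref{var}), this proves (\ref{max}).

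Finally, for $N\ge d$ let $Z^N_\e$ and $\sigma_N$ be associated with the polynomial $f_N=\sum_{q=d}^Nc_qH_q$. By Theorem \ref{thm1}, $Z_\e^N$ converges in law to $\sigma_NW$ as $\e\to0$, and $\sigma_N\to\sigma$ by (\ref{sigma}). For every $L\ge1$, (\ref{max}) gives
\[
\sup_{\e\le1}\Big\|\sup_{t\le L}|Z_\e(t)-Z^N_\e(t)|\Big\|_2\le C\sqrt L\,\|f-f_N\|_2\longrightarrow0\qquad\text{as }N\to\infty.
\]
The approximation is uniform in $\e$, so $Z_\e$ converges in law to $\sigma W$ in $C([0,L])$ by \cite[Theorem 3.2]{Bil}. As $L$ is arbitrary, the convergence holds in $C(\R_+)$.\qed

\end{document}
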